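\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cFK}{\mathcal{FK}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\newtheoremstyle{para}{2mm}{2mm}{}{}{\bfseries}{}{ }{\thmnumber{#2}.\thmnote{ #3}}
\theoremstyle{para}
\newtheorem{fact}[lema]{}

\begin{document}

\title[The cohomology ring of $\cFK_3$ via duality]
{The cohomology ring of the 12-dimensional Fomin-Kirillov algebra via duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

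\begin{abstract}
Let $\cFK_3$ be the algebra generated by $a,b,c$ subject to $a^2=b^2=c^2=0$ and
$ab+bc+ca=ba+ac+cb=0$, and let $S$ be its quadratic dual. \c Stefan and Vay proved,
in characteristic zero, that $\Ext^*_{\cFK_3}(\ku,\ku)$ is a polynomial ring $S[X]$
with $\deg X=4$. We give a short proof, valid over every field. We embed $S$ in an
algebra $L$ of Laurent polynomials so that $L/S$ is the graded dual of $S$. This
makes the homology of the Koszul complex of $\cFK_3$ symmetric under $m\mapsto 3-m$.
Hence it can be read off from degrees $0$ and $1$, where it is the same for all
quadratic algebras.
\end{abstract}

\keywords{Fomin-Kirillov algebras, Yoneda ring, Koszul complex}
\subjclass[2020]{16E30 (primary), 16S37 and 16T05 (secondary)}
\maketitle

\section{Introduction}

The quadratic algebras $\cFK_n$ originate in the work of Fomin and Kirillov on
Schubert calculus \cite{FK}. They are braided Hopf algebras over the symmetric
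groups, and the $12$-dimensional algebra $\cFK_3$ is a basic example of a Nichols
algebra over a non-abelian group \cite{MS}. They are finite dimensional for
$n\leq 5$ and, according to the recent preprint \cite{AAHLRV}, for no other $n$.

Motivated by the finite generation problem for the cohomology of Hopf algebras,
\c Stefan and Vay determined the ring $E(\cFK_3)=\Ext^*_{\cFK_3}(\ku,\ku)$ in
characteristic zero. Their result \cite[Theorem 4.17]{SV} is an isomorphism of graded
algebras
\[
 E(\cFK_3)\cong S[X],\qquad \deg X=4,
\]
where $S$ is the quadratic dual of $\cFK_3$, called there the symmetric braided
algebra. They compute the cohomology ring of a $6$-dimensional subalgebra and insert
it in a Cartan-Eilenberg spectral sequence, whose degeneration they prove by counting
invariant cochains in the bar complex.

A more direct proof, in characteristic different from $2$ and $3$, is due to
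Herscovich \cite{H}. He finds that the Koszul complex $K$ of $\cFK_3$ has homology
only in degrees $0$ and $3$, and he assembles the minimal resolution of $\ku$ from
shifted copies of $K$; see \cite[Propositions 3.1 and 3.3]{H}, and \cite[\S3]{HL} for
a summary with explicit formulae. This is the work closest to ours, and the plan of
passing through the homology of $K$ is his.

Our purpose is to obtain that homology from a symmetry, without writing down the
matrices of the differentials of $K$. The resulting proof of the theorem of \c Stefan
and Vay (Theorem \ref{te:main}) needs no spectral sequence and no explicit resolution,
and it works in every characteristic. The only fact about $\cFK_3$ that we take from
the literature is that its dimension over $\mathbb{Q}$ is $12$.

There are three steps. First, in Proposition \ref{pr:dual}, we construct an exact
sequence of right $S$-modules
\[
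 0\longrightarrow S\longrightarrow L\longrightarrow S^*\longrightarrow 0,
\]
where $L$ consists of Laurent polynomials with coefficients in
$\ku^3\times\ku\mathbb{S}_3$. Next we tensor it with $\cFK_3$ to get a sequence of
complexes. The middle one is exact, because it splits into complexes whose
differential is multiplication by $a$, $b$, $c$ or $a+b+c$. The outer ones are $K$ and
its linear dual. Therefore
\[
 \dim H_m(K)=\dim H_{3-m}(K).
\]
Since $H_0(K)=\ku$ and $H_1(K)=0$ for any quadratic algebra, all the homology is now
known (Proposition \ref{pr:homology}). Finally, the two homology groups of $K$ are
linked by a class $X$ of degree $4$, and one long exact sequence shows that the powers
of $X$ are a basis of $E(\cFK_3)$ over $S$.

Several ingredients have antecedents. The monomial basis of $S$ is that of
\cite[Lemmas 4.3 and 4.4]{SV}, and our map $S\to L$ combines the group grading and the
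four characters used there; the elements $a,b,c,a+b+c$ appear in
\cite[Proposition 4.6]{SV}. Walton and Zhang proved that $S$ is Artin-Schelter
Gorenstein \cite[Theorem 0.6]{WZ}. The sequence above may be regarded as an explicit
form of this property, modelled on residue duality for Gorenstein curves. Koszul
complexes of Nichols algebras with coefficients in a module are studied in
\cite[\S6.4]{ETW}. The centrality of $X$ is an instance of the braided commutativity
proved in \cite[Corollary 3.13]{MPSW}, and we derive it by the Eckmann-Hilton argument,
cf.\ \cite{SA}. None of these results is assumed below.

\section{Preliminaries}

\begin{fact}[Notation.]
We work over an arbitrary field $\ku$. Let $G=\mathbb{S}_3$, with unit $e$. The letters
$t$ and $u$ always stand for transpositions. Modules are left modules unless stated
otherwise.
\end{fact}

\begin{fact}[The algebras $B$ and $S$.]
Let $V$ have basis $a=x_{(12)}$, $b=x_{(23)}$, $c=x_{(13)}$. We write $B$ for
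$\cFK_3=T(V)/(R)$, where $R\subseteq V\ot V$ is spanned by
\[
 a^2,\quad b^2,\quad c^2,\quad ab+bc+ca,\quad ba+ac+cb.
\]
The last two elements are the sums $\sum_{tu=h}x_tx_u$, where $h$ is a $3$-cycle. Let
$\sa=y_{(12)}$, $\sfb=y_{(23)}$, $\sfc=y_{(13)}$ be the dual basis of $V^*$. The
quadratic dual $S=T(V^*)/(R^\perp)$ has the defining relations
\begin{equation}\label{eq:S}
 \sa\sfb=\sfb\sfc=\sfc\sa,\qquad \sfb\sa=\sa\sfc=\sfc\sfb,
\end{equation}
so it is the algebra denoted by $S$ in \cite{SV}.

Both algebras are graded by word length, with components $B_n$ and $S_n$. They are also
$G$-graded, with $|x_t|=|y_t|=t$, and $G$ acts on them by the automorphisms
\[
 {}^gx_t=\sgn(g)\,x_{gtg^{-1}},\qquad {}^gy_t=\sgn(g)\,y_{gtg^{-1}}.
\]
Reversal of words preserves both sets of relations, so it defines anti-automorphisms
$w\mapsto\overline{w}$ of $B$ and of $S$.

Let $A\subseteq B$ be the subalgebra generated by $a$ and $b$. Multiplying $ab+bc+ca$ by
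$a$ on the right, and by $b$ on the left, gives $aba=-bca=bab$. Thus $A$ is spanned by
$\mathcal{A}=\{1,a,b,ab,ba,aba\}$. Since $ca=-ab-bc$ and $cb=-ba-ac$, the space $A+Ac$
is a right ideal, so it equals $B$. This reasoning is valid over $\Z$. As the dimension
of $B$ over $\mathbb{Q}$ is $12$ \cite{FK,MS}, the twelve monomials in
$\mathcal{A}\cup\mathcal{A}c$ are a basis over $\Z$, and hence over $\ku$. Put
$\omega=abac$ and let $\lambda(x)$ be the coefficient of $\omega$ in $x\in B$.
\end{fact}

We need two standard properties of $B$.

\begin{lema}\label{le:B}
\begin{enumerate}
 \item[(a)] If $v\in\{a,b,c,a+b+c\}$, then $\{x\in B\mid xv=0\}=Bv$.
 \item[(b)] The bilinear form $(x,x')\mapsto\lambda(xx')$ on $B$ is nondegenerate.
\end{enumerate}
\end{lema}

\begin{proof}
(a) By cyclic symmetry we may assume that $v$ is $c$ or $a+b+c$. Then $B=A+As$ holds with
$s=v$, so right multiplication by $v$ has rank at least $6$. Its square is zero and
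$\dim B=12$, so its kernel equals its image.

(b) It suffices to show that $\omega\in Bx$ for every nonzero $x\in B_n$. Write $x=p+qc$
with $p\in A_n$ and $q\in A_{n-1}$. From the basis $\mathcal{A}$ and the relation
$aba=bab$ we see that every nonzero element of $A_i$ can be multiplied on the left by an
element of $A_{3-i}$ to give $aba$. If $q\neq0$, do this for $q$; since $A_4=0$, we get
$\omega\in Ax$. If $q=0$, do it for $p$ and use $c\,aba=-bcba=baca=-babc=-\omega$.
\end{proof}

\begin{fact}[The Koszul complex.]\label{sub:Koszul}
The element $\delta=\sum_t x_t\ot y_t$ of the algebra $B\ot S$ satisfies
\[
 \delta^2=\sum_t x_t^2\ot y_t^2+(ab+bc+ca)\ot\sa\sfb+(ba+ac+cb)\ot\sfb\sa=0.
\]
So every $\Z$-graded right $S$-module $N$ gives a complex $C(N)$ of free $B$-modules,
\[
 C^n(N)=B\ot N_n,\qquad d(x\ot w)=\sum_t xx_t\ot wy_t,
\]
and the functor $C$ is exact.

The graded dual $S^*=\bigoplus_m S_m^*$ is a right $S$-module by
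$(\varphi s)(s')=\varphi(ss')$. The Koszul complex is $K=C(S^*)$, indexed homologically:
$K_m=B\ot S_m^*$, which is zero for $m<0$. Its last terms are
$B\ot R\to B\ot V\to B$. As for any quadratic algebra,
\begin{equation}\label{eq:low}
 H_0(K)=\ku\qquad\text{and}\qquad H_1(K)=0.
\end{equation}
Indeed, if $I=(R)$, then the kernel of $B\ot V\to B$ is $I/IV$, and $I=IV+T(V)R$.

We give $B_i\ot S_m^*$ the internal degree $i+m$. We also grade $K$ by $G$, setting
$|x\ot\varphi|=|x|g$ if $\varphi$ is supported on the component of $S$ of degree
$g\in G$. The differential preserves both gradings. Since $\delta$ is $G$-invariant, $G$
acts diagonally on $K$ by chain maps, and $g$ carries degree $h$ to degree $ghg^{-1}$.
\end{fact}

\begin{fact}[The cohomology ring.]
Let $\cD$ be the derived category of $\Z$-graded $B$-modules, and let
$\ku\langle j\rangle$ be the trivial module placed in internal degree $j$. The ring
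$E(B)=\Ext_B^*(\ku,\ku)$ is the direct sum of the spaces
\[
 E^{n,j}=\Hom_{\cD}\big(\ku,\ku\langle j\rangle[n]\big).
\]
We use the following general property of quadratic algebras
\cite[Chapter 1, Proposition 3.1]{PP}:
\begin{equation}\label{eq:diagonal}
 E^{n,j}=0\ \text{ for } j<n,\qquad\text{and}\qquad
 \bigoplus_n E^{n,n}\cong S\ \text{ as graded algebras}.
\end{equation}
It is visible on the normalized bar complex. There the $n$-cochains have internal degree
at least $n$, those of degree $n$ form $(V^*)^{\ot n}$, and the coboundaries among them
are the elements of the ideal $(R^\perp)$. We identify $S$ with this subalgebra of $E(B)$.
\end{fact}

\begin{lema}\label{le:central}
Place $\ku$ in degree $e$, and let $X:\ku\to\ku[4]$ be a morphism in the derived category
of $G$-graded $B$-modules. Then the image of $X$ in $E(B)$ is central.
\end{lema}

\begin{proof}
For a $G$-graded $B$-module $M$ and any $B$-module $N$, let the generators of $B$ act on
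$M\ot N$ by
\[
 x_t(m\ot w)=x_tm\ot w+m\ot({}^gx_t)w,\qquad\text{where } g=|m|^{-1}.
\]
With $f(t,u)=x_tm\ot({}^gx_u)w$ we have
\[
 x_t\big(x_u(m\ot w)\big)=x_tx_um\ot w+m\ot{}^g(x_tx_u)w+f(t,u)-f(u,utu).
\]
The permutation $(t,u)\mapsto(u,utu)$ preserves the product $tu$ and fixes the pairs
$(t,t)$. Hence the relations of $B$ hold on $M\ot N$.

This tensor product is exact in both variables, so it passes to the derived categories,
and $\ku$ is a unit for it on either side. For $Y:\ku\to\ku[n]$, functoriality gives
$(X\ot\id)(\id\ot Y)=(\id\ot Y)(X\ot\id)$. With the usual sign rule for shifts, this reads
$XY=(-1)^{4n}YX=YX$.
\end{proof}

\section{The ring $S$}

In this section we embed $S$ in a larger algebra and identify the quotient with $S^*$. Let
$p_t$ be the three primitive idempotents of $\ku^3$, indexed by the transpositions. In the
Laurent polynomial ring $(\ku^3\times\ku G)[z,z^{-1}]$ consider the subalgebra
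$L=\bigoplus_{n\in\Z}L_n$, where $L_n$ has the basis
\begin{equation}\label{eq:basis}
 (p_t,0)z^n\quad(t\text{ a transposition}),\qquad
 (0,g)z^n\quad\big(\sgn(g)=(-1)^n\big).
\end{equation}
Thus $\dim L_n=6$ for every $n\in\Z$. For $t\neq u$ we have $(p_t,t)(p_u,u)=(0,tu)$, so by
\eqref{eq:S} there is a morphism of graded algebras
\[
 \iota:S\to L,\qquad \iota(y_t)=(p_t,t)z.
\]

\begin{lema}\label{le:S}
The map $\iota$ is injective. The dimensions of $S_0,S_1,S_2$ are $1,3,5$, and
$\dim S_n=6$ for $n\geq3$.
\end{lema}

\begin{proof}
Call a word in $\sa,\sfb,\sfc$ mixed if it involves at least two different letters. The
relations \eqref{eq:S} turn mixed words into mixed words. A mixed word can be rewritten so
as to begin with any prescribed letter. If its first two letters differ, one relation does
this. If they agree, then the word obtained by deleting the first letter is mixed, and by
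induction on the length we can first make the second letter different from the first.

We claim that a mixed word $w$ of length $n$ is equal in $S$ to one of
\begin{equation}\label{eq:words}
 \sa^{n-1}\sfb,\qquad \sa^{n-1}\sfc,\qquad \sa^{n-2}\sfb^2\ \ (\text{the last only if }n\geq3).
\end{equation}
Write $w=\sa w'$. If $w'$ is mixed, use induction on $n$. Otherwise $w'$ is $\sfb^{n-1}$ or
$\sfc^{n-1}$, and for $n=2$ we are done. The identity
$\sa\sfb\sfb=\sfb\sfc\sfb=\sfb\sa\sfc=\sa\sfc\sfc$ settles the case $n=3$, and for $n\geq4$
it replaces $w'$ by a mixed word. This proves the claim.

For $n\geq2$, then, $S_n$ is spanned by the three powers $y_t^n$ and the words
\eqref{eq:words}. The map $\iota$ sends the former to $(p_t,t^n)z^n$, and the latter to
elements $(0,g)z^n$ with pairwise distinct $g$. These images are linearly independent. The
cases $n\leq1$ are clear.
\end{proof}

From now on we regard $S$ as a subalgebra of $L$.

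\begin{prop}\label{pr:dual}
There is an exact sequence of right $S$-modules
\[
 0\longrightarrow S\longrightarrow L\overset{\pi}{\longrightarrow}S^*\longrightarrow0
\]
such that $\pi(L_n)=S_{2-n}^*$ for all $n\in\Z$.
\end{prop}

\begin{proof}
Let $\tau:L\to\ku$ be the linear form with
\[
 \tau\big((0,e)z^2\big)=1,\qquad \tau\big((p_t,0)z^2\big)=-1\quad\text{for all }t,
\]
which vanishes on all other elements of the bases \eqref{eq:basis}. It kills
$y_t^2=(p_t,e)z^2$, and also $y_ty_u=(0,tu)z^2$ for $t\neq u$. Hence $\tau(S)=0$.

The pairing $L_n\times L_{2-n}\to\ku$, $(l,l')\mapsto\tau(ll')$, is perfect: the basis dual
to \eqref{eq:basis} consists of the elements $-(p_t,0)z^{2-n}$ and $(0,g^{-1})z^{2-n}$.
Therefore the formula $\pi(l)(s)=\tau(ls)$ defines a right $S$-linear map which sends $L_n$
onto $S_{2-n}^*$. Its kernel contains $S$, because $\tau(S)=0$. By Lemma \ref{le:S},
\[
 \dim S_n+\dim S_{2-n}=6=\dim L_n\qquad\text{for all }n\in\Z,
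\]
the sum being $3+3$, $1+5$ or $0+6$. So the kernel is exactly $S$.
\end{proof}

\section{The cohomology ring of $\cFK_3$}

We now apply the functor $C$ to the sequence of Proposition \ref{pr:dual}, beginning with
its middle term.

\begin{lema}\label{le:acyclic}
The complex $C(L)$ is exact.
\end{lema}

\begin{proof}
The four factors of $\ku\times\ku\times\ku\times\ku G$ split $C(L)$ into four summands. The
one belonging to $p_t$ is $\cdots\to B\to B\to\cdots$, where each map is right multiplication
by $x_t$. It is exact by Lemma \ref{le:B}(a).

The remaining summand is $2$-periodic. Setting $z=1$, we have to show that the kernel of
\[
 d:B\ot\ku G\to B\ot\ku G,\qquad d(x\ot g)=\sum_t xx_t\ot gt,
\]
equals its image. Let $\Phi$ be the linear automorphism of $B\ot\ku G$ given by
$\Phi(x\ot g)=x\ot g|x|$ for $G$-homogeneous $x$. Then
\[
 d\,\Phi(x\ot g)=\sum_t xx_t\ot g|x|t=\Phi\big(x(a+b+c)\ot g\big),
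\]
and Lemma \ref{le:B}(a) applies again.
\end{proof}

\begin{prop}\label{pr:homology}
We have $H_0(K)=\ku$, $H_3(K)\cong\ku\langle6\rangle$ and $H_m(K)=0$ for $m\neq0,3$. Both
nonzero groups have $G$-degree $e$.
\end{prop}

\begin{proof}
Proposition \ref{pr:dual} gives a short exact sequence of complexes with terms
$0\to C^n(S)\to C^n(L)\to K_{2-n}\to0$. By Lemma \ref{le:acyclic}, the connecting maps are
isomorphisms
\begin{equation}\label{eq:connecting}
 H_m(K)\cong H^{3-m}\big(C(S)\big)\qquad(m\in\Z).
\end{equation}
On the other hand, by Lemma \ref{le:B}(b), the formula
\[
 \langle x\ot\varphi,\ x'\ot s\rangle=\lambda\big(x\overline{x'}\big)\,\varphi(\overline{s})
\]
defines perfect pairings between $K_m$ and $C^m(S)$. The two differentials are adjoint, since
\[
 \big\langle d(x\ot\varphi),\ x'\ot s\big\rangle
 =\sum_t\lambda\big(xx_t\overline{x'}\big)\,\varphi(y_t\overline{s})
 =\big\langle x\ot\varphi,\ d(x'\ot s)\big\rangle .
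\]
Thus $H^{3-m}(C(S))$ is dual to $H_{3-m}(K)$, and \eqref{eq:connecting} yields
\[
 \dim H_m(K)=\dim H_{3-m}(K)\qquad(m\in\Z).
\]
By \eqref{eq:low}, and because $K_m=0$ for $m<0$, it follows that $H_2(K)=0$, that
$\dim H_3(K)=1$ and that $H_m(K)=0$ for $m>3$.

It remains to find the degrees of $H_3(K)$. The one-dimensional space $H^0(C(S))$ contains
$\omega\ot1\in B_4\ot S_0$. The connecting map is induced by $d$, so it raises the degree in
$B$ by one. Hence $H_3(K)$ is represented in $B_3\ot S_3^*$ and has internal degree $6$.
Finally, $G$ acts on the line $H_3(K)$, so its $G$-degree is fixed by conjugation
(\S\ref{sub:Koszul}). The only such element of $\mathbb{S}_3$ is $e$.
\end{proof}

\begin{theorem}\label{te:main}
Over any field $\ku$, the graded algebra $E(\cFK_3)$ is isomorphic to the polynomial ring
$S[X]$, where $X$ is a central indeterminate of degree $4$.
\end{theorem}

\begin{proof}
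By Proposition \ref{pr:homology}, truncating $K$ gives a distinguished triangle
\begin{equation}\label{eq:triangle}
 \ku\langle6\rangle[3]\longrightarrow K\longrightarrow\ku
 \overset{X}{\longrightarrow}\ku\langle6\rangle[4],
\end{equation}
which defines $X\in E^{4,6}$. The truncation respects the $G$-grading and both homology groups
have degree $e$. So $X$ is central, by Lemma \ref{le:central}.

The complex $K$ vanishes in negative homological degrees, and $K_m$ is free on generators of
internal degree $m$. Therefore $\Hom_{\cD}(K,\ku\langle j\rangle[m])=0$ unless $j=m$. Applying
$\Hom_{\cD}(-,\ku\langle j\rangle[n])$ to \eqref{eq:triangle} we obtain the exact sequence
\[
 \Hom_{\cD}\big(K,\ku\langle j\rangle[n-1]\big)\to E^{n-4,j-6}
 \xrightarrow{\ \cdot X\ }E^{n,j}\to\Hom_{\cD}\big(K,\ku\langle j\rangle[n]\big),
\]
whose outer terms vanish for $j>n$. In view of \eqref{eq:diagonal}, multiplication by $X$ is
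thus a bijection from $E(B)$ onto $\bigoplus_{j>n}E^{n,j}$, and
\[
 E(B)=S\oplus E(B)X.
\]
By induction on the cohomological degree, every element of $E(B)$ can be written uniquely as a
finite sum $\sum_{r\geq0}s_rX^r$ with $s_r\in S$. As $X$ is central, this is the required
isomorphism.
\end{proof}

\begin{obs}
To compute the cohomology of the bosonizations $B\#\ku G$ and $B\#\ku^G$, \c Stefan and Vay use
in addition that $X$ has degree $e$ and is $G$-invariant \cite[\S4]{SV}. The first property was
shown above. For the second, let $g$ act on $L_n$ by $\sgn(g)^n$ times conjugation on the labels
of the basis \eqref{eq:basis}. Then $\iota$ and $\tau$ are equivariant, and hence so is the
isomorphism $H_3(K)\cong\ku\omega$ of \eqref{eq:connecting}. Since
${}^{(13)}\omega=babc=\omega$, this one-dimensional representation is trivial. So $G$ acts
trivially on both homology groups of $K$, and it fixes $X$.
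\end{obs}

\end{document}
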